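\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\V}{(V,o)}
\newcommand{\Fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\Ce}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Brieskorn complete intersections]{A short proof of Okuma's theorems on Brieskorn complete intersection surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

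\subjclass[2020]{Primary 32S25; Secondary 14J17, 14B05}
\keywords{Weighted homogeneous singularities, Brieskorn complete intersections, geometric genus, maximal ideal cycle, Pinkham--Demazure divisor}

\begin{abstract}
Okuma proved that a Brieskorn complete intersection surface singularity whose central curve has genus at most one has the largest geometric genus in its topological type, and that its maximal ideal cycle is the fundamental cycle. He also proved that, in any genus, the two cycles agree for some weighted homogeneous singularity of the same topological type. We deduce both theorems from one observation: the round-down of any multiple of the Pinkham--Demazure divisor is linearly equivalent to a multiple that needs no rounding. The proof uses neither the explicit resolution of these singularities nor monomial cycles.
\end{abstract}

\maketitle

\section{Introduction}

Normal surface singularities with the same resolution graph are homeomorphic, but their analytic invariants may differ. Let $\V$ be a normal complex surface singularity, $X\to V$ its minimal good resolution, and $\Gamma$ the resolution graph. The graph bounds two basic analytic invariants. The geometric genus $p_g\V=h^1(\cO_X)$ is at most
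\[
p_g(\Gamma):=\max\{p_g(W,o)\mid (W,o) \text{ is normal with resolution graph } \Gamma\},
\]
and the maximal ideal cycle $M_X$ is at least the fundamental cycle $Z_X$. One would like to know when these bounds are attained.

Both are attained by rational singularities (\cite{Artin}). Now consider a Brieskorn complete intersection, that is, a normal surface $V\subset \C^m$ whose ideal is generated by $m-2$ polynomials
\begin{equation}\label{eq:BCI}
q_{i1}x_1^{a_1}+\cdots+q_{im}x_m^{a_m} \qquad (3\le i\le m,\quad q_{ij}\in\C,\quad a_j\ge 2).
\end{equation}
Its resolution graph is star-shaped and is denoted by $\Gamma(a_1,\dots,a_m)$. The cycles $M_X$ and $Z_X$ were computed by Konno and Nagashima \cite{KN} for $m=3$, and by Meng and Okuma \cite{MO} in general. Building on that computation, Okuma obtained the following two results (\cite[Theorems 1.2 and 1.3]{Ok}).

\begin{thm}\label{t:A}
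Let $\V$ be a Brieskorn complete intersection whose central curve has genus $g\le 1$. Then $p_g\V=p_g(\Gamma)$ and $M_X=Z_X$.
\end{thm}

\begin{thm}\label{t:B}
Every graph $\Gamma(a_1,\dots,a_m)$ is the resolution graph of a weighted homogeneous singularity that satisfies $M_X=Z_X$ on its minimal good resolution.
\end{thm}

The proofs in \cite{Ok} start from three theorems of \cite{MO}, which give the Seifert invariant, the divisors of the coordinates on $X$, and the cycles $Z_X$ and $M_X$. Certain minimal cycles are then modified along the branches of $\Gamma$ until they become cycles of monomials, and this yields functions of prescribed degree.

In this paper we give a proof that avoids these steps. Let $D$ be the Pinkham--Demazure divisor on the central curve. The equations \eqref{eq:BCI} are used only to see that $x_1\cdots x_m$ has a reduced divisor on $V$. This fact and one congruence for each coordinate give, for every $n$,
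\[
\Fl{nD}\sim sD \quad\text{for some $s\in \Z$ such that $sD$ is integral}
\]
(Proposition~\ref{p:key}). So $\Fl{nD}$ is principal whenever its degree is zero. When $g\le1$, degree zero is the only case in which cohomology is not determined by the degree, and Theorem~\ref{t:A} follows. Theorem~\ref{t:B} follows from the same proposition, with $n$ the central coefficient of $Z_X$. We never need the value of that coefficient. The criterion of \cite{KN,MO} for $M_X=Z_X$, which is an input in \cite{Ok}, becomes a consequence (Remark~\ref{r:MO}).

Several ingredients come from earlier work. The congruences in Proposition~\ref{p:key} are those of Delorme's reduction of the weights of a weighted projective space (\cite{Del}; see also \cite[\S1.3]{Dol}). The reduction of the statement on $p_g$ to divisors of degree zero, and the idea of changing $D$ by division in the Jacobian, are Okuma's. Lemma~\ref{l:Z}~(2) is due to Tomari and Tomaru \cite{TT}; we prove it by a convexity argument. Apart from standard facts on curves and on rational singularities, the only result we quote is the classical description of weighted homogeneous surfaces (Theorem~\ref{t:WH}), on which \cite{Ok} also relies.

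Section~\ref{s:Pre} contains the facts that hold for all star-shaped graphs. In Section~\ref{s:BCI} we prove Proposition~\ref{p:key} and the two theorems. Section~\ref{s:Ex} gives two examples.

\section{Preliminaries}\label{s:Pre}

Let $E\subset X$ be the exceptional set. For a nonzero function $h$ in the maximal ideal of $\cO_{V,o}$, let $(h)_E$ be the part of $\di_X(h)$ supported on $E$. The \emph{maximal ideal cycle} $M_X$ is the least of the cycles $(h)_E$. The \emph{fundamental cycle} $Z_X$ is the least nonzero effective cycle whose intersection number with every component of $E$ is nonpositive. It depends only on $\Gamma$, and
\begin{equation}\label{eq:ZM}
E\le Z_X\le M_X\le (h)_E.
\end{equation}
The symbol $\sim$ denotes linear equivalence of integral divisors.

\subsection{Surface singularities with star-shaped graph}\label{ss:star}

Suppose that $E$ consists of a smooth \emph{central curve} $E_0$ of genus $g$ and of disjoint chains of smooth rational curves, called \emph{branches}. We always treat one branch at a time. Its components are written $E_1,\dots,E_r$ in order, with $E_1$ meeting $E_0$ at a point $P$, and $c_j:=-E_j^2\ge2$. Define coprime integers $\alpha_P>\beta_P>0$ by
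\[
\frac{\alpha_P}{\beta_P}=[[c_1,\dots,c_r]],\qquad
[[c_j,\dots,c_r]]:=c_j-\frac1{[[c_{j+1},\dots,c_r]]},\qquad [[c_r]]:=c_r.
\]
At points $P\in E_0$ without a branch, set $(\alpha_P,\beta_P)=(1,0)$. Choose a divisor $Q$ with $\cO_{E_0}(Q)\cong\cO_{E_0}(-E_0)$. The \emph{Pinkham--Demazure divisor} and its rounded multiples are
\[
D=Q-\sum_P\frac{\beta_P}{\alpha_P}P,\qquad
D_n=\Fl{nD}=nQ-\sum_P\Ce{\frac{n\beta_P}{\alpha_P}}P.
\]
Their degrees depend only on $\Gamma$, and $\deg D>0$ because the intersection form is negative definite.

The next bound is quoted in \cite{Ok}, and a reader who accepts it may skip to Section~\ref{ss:WH}. For completeness we include a proof, by the usual method of filtering along an increasing sequence of cycles (cf.\ \cite{NS}).

\begin{thm}[Tomari--Watanabe {\cite[\S6]{TW}}]\label{t:TW}
Every normal surface singularity with star-shaped graph satisfies $p_g\le\sum_{n\ge0}h^1(D_n)$.
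\end{thm}

\begin{proof}
Let $A$ be the $\Q$-cycle whose coefficients on $E_0$ and along each branch are given by $\lambda_0=1$ and $\lambda_{j-1}/\lambda_j=[[c_j,\dots,c_r]]$. For $j\ge1$ we have $0<\lambda_j<1$ and $AE_j=0$. Put $A_n=\Ce{nA}$. Then $\cO_{E_0}(-A_n)\cong\cO_{E_0}(D_n)$, and $B=A_{n+1}-A_n-E_0$ is a reduced cycle on the branches, possibly zero. The kernel of $\cO_{A_{n+1}}\to\cO_{A_n}$ is an extension of $\cO_{E_0}(D_n)$ by $\cL=\cO_B(-A_n-E_0)$. By the theorem on formal functions, it is enough to show that $H^1(\cL)=0$.

Otherwise $\omega_B\otimes\cL^{-1}$ has a nonzero section. Let the chain $G$ be a connected component of its support. The section vanishes where $G$ meets $B-G$, so it gives a section of $\omega_G\otimes\cL^{-1}$ that is nonzero on each component of $G$. As $\deg\omega_G=-2$, we get
\[
2\le (A_n+E_0)G=(A_n-nA+E_0)G.
\]
The $\Q$-cycle $A_n-nA+E_0$ has coefficient $1$ on $E_0$ and coefficients in $[0,1)$ elsewhere. Components of $G$ meet $G$ nonpositively, and at most two other components meet $G$, once each. Hence the right-hand side is less than $2$, a contradiction.
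\end{proof}

\subsection{Weighted homogeneous surface singularities}\label{ss:WH}

Let $V=\spec R$ be a normal surface, singular at its vertex $o$, where $R=\bigoplus_{n\ge0}R_n$, $R_0=\C$, and the associated $\C^*$-action is effective. The canonical equivariant resolution of $V$ is star-shaped, with central curve $E_0=(V\setminus\{o\})/\C^*$ (\cite{OW}).

This is the minimal good resolution $X$, unless $E_0$ is a rational $(-1)$-curve with at most two branches. In that case $\V$ is a cyclic quotient singularity. Every singularity with the same graph is then rational, so it has $p_g=0$ and $M_X=Z_X$ (\cite{Artin}), and both of our theorems hold. We exclude this case from now on.

Let $O_P\subset V$ be the closure of the orbit corresponding to $P\in E_0$.

\begin{thm}[Orlik--Wagreich \cite{OW}, Pinkham \cite{Pin}, Demazure \cite{Dem}]\label{t:WH}
There is an identification $R=\bigoplus_{n\ge0}H^0(D_n)T^n\subset\C(E_0)[T]$, and the following hold.
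\begin{enumerate}
\item The points of $O_P\setminus\{o\}$ have stabilizer of order $\alpha_P$. The strict transform of $O_P$ meets $E$ transversally at a single smooth point of $E$. This point lies on the last curve $E_r$ of the branch at $P$ if $\alpha_P>1$, and is $P$ otherwise.
\item A nonzero element $h=fT^n\in R_n$ vanishes to order $n$ along $E_0$, and
\begin{equation}\label{eq:div}
\di_{E_0}(f)+nD=\sum_P\frac{\ord_{O_P}(h)}{\alpha_P}P.
\end{equation}
\item $p_g\V=\sum_{n\ge0}h^1(D_n)$.
\end{enumerate}
Conversely, every $\Q$-divisor of positive degree on a smooth projective curve is the Pinkham--Demazure divisor of a normal weighted homogeneous surface.
\end{thm}

The next lemma contains all that we need about $Z_X$.

\begin{lem}\label{l:Z}
Let $z$ be the coefficient of $E_0$ in $Z_X$.
\begin{enumerate}
\item $\deg D_z\ge0$.
\item \textup{(Cf.\ \cite{TT}.)} If $0<n\le z$ and some nonzero $h\in R_n$ has a reduced divisor on $V$, then $M_X=Z_X$.
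\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z_1,\dots,z_r>0$ be the coefficients of $Z_X$ on the branch at $P$, and put $z_0=z$, $z_{r+1}=0$. The inequality $Z_XE_j\le0$ reads $z_{j-1}/z_j\le c_j-z_{j+1}/z_j$. By descending induction, $z_{j-1}/z_j\le[[c_j,\dots,c_r]]$. Hence $z_1\ge\Ce{z\beta_P/\alpha_P}$. Summing over the branches gives $\deg D_z\ge-Z_XE_0\ge0$.

(2) The cycle $(h)_E-Z_X$ is effective, so its coefficient $u_0=n-z$ on $E_0$ is zero. Let $u_1,\dots,u_r$ be its coefficients on the branch at $P$, and put $u_{r+1}=\ord_{O_P}(h)\le1$. Since $(\di_X(h)-Z_X)E_j\ge0$, Theorem~\ref{t:WH}~(1) gives
\[
u_{j-1}+u_{j+1}\ge c_ju_j\ge2u_j\qquad(1\le j\le r).
\]
Thus $u_0,\dots,u_{r+1}$ is a convex sequence of nonnegative integers starting at $0$. Once positive, it increases strictly. As $u_{r+1}\le1$, we must have $u_1=\dots=u_r=0$. So $(h)_E=Z_X$, and $M_X=Z_X$ by \eqref{eq:ZM}.
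\end{proof}

\section{Brieskorn complete intersection singularities}\label{s:BCI}

Let $V=\spec R$ be defined by \eqref{eq:BCI}. Put
\[
e_i=\lcm(a_1,\dots,a_m)/a_i,\qquad \alpha_i=\gcd\{e_j\mid j\ne i\},
\]
and grade $R$ by $\deg x_i=e_i$. Since $\gcd(e_1,\dots,e_m)=1$, the $\C^*$-action is effective and $e_i$ is prime to $\alpha_i$. As before, $z$ is the coefficient of $E_0$ in $Z_X$.

\subsection{The coordinates and the divisors $D_n$}

We begin with a well-known fact.

\begin{lem}\label{l:red}
Each $x_i$ has a reduced divisor on $V$, and no two coordinates have a common zero on $V\setminus\{o\}$.
\end{lem}

\begin{proof}
The singular locus of $V$ is finite and $\C^*$-invariant, so any point $p\ne o$ is smooth. The tangent plane at $p$ contains the nonzero Euler vector $(e_1p_1,\dots,e_mp_m)$. Since $a_i\ge2$, it also contains the $i$-th unit vector whenever $p_i=0$. These vectors are linearly independent. Hence $p_i=0$ for at most one $i$, and for that $i$ the form $dx_i$ is nonzero on the tangent plane.
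\end{proof}

\begin{prop}\label{p:key}
Every integer $n\ge0$ can be written as
\[
n=s+k_1e_1+\dots+k_me_m\qquad(s\in\Z,\ k_i\in\Z_{\ge0})
\]
in such a way that $sD$ is integral and $D_n\sim sD$. In particular, $\deg D_n=0$ implies $D_n\sim0$.
\end{prop}

\begin{proof}
Let $\bar P_i$ be the sum of the points $P\in E_0$ such that $x_i$ vanishes on $O_P$. By Lemma~\ref{l:red}, the divisors $\bar P_i$ have disjoint supports. The stabilizer of a point of $V\setminus\{o\}$ has order equal to the greatest common divisor of the weights of its nonzero coordinates. So $\alpha_P=\alpha_i$ for $P$ in $\bar P_i$, and $\alpha_P=1$ if $P$ is in none of the $\bar P_i$. Writing $x_i=f_iT^{e_i}$, we obtain from \eqref{eq:div} and Lemma~\ref{l:red} that
\[
\di_{E_0}(f_i)+e_iD=\frac1{\alpha_i}\bar P_i.
\]

Choose $0\le k_i<\alpha_i$ with $k_ie_i\equiv n\pmod{\alpha_i}$, and put $s=n-\sum k_ie_i$. Each $\alpha_i$ divides $e_j$ for all $j\ne i$, and hence divides $s$. Therefore $sD$ is integral. Moreover,
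\[
nD+\di_{E_0}\bigl(f_1^{k_1}\cdots f_m^{k_m}\bigr)=sD+\sum_{i=1}^m\frac{k_i}{\alpha_i}\bar P_i.
\]
The last sum has all its coefficients in $[0,1)$, so rounding down gives $D_n\sim sD$. If $\deg D_n=0$, then $s=0$ because $\deg D>0$.
\end{proof}

\subsection{Central curves of genus at most one}

\begin{proof}[Proof of Theorem~\ref{t:A}]
Let $(W,o)$ be any normal surface singularity with graph $\Gamma$, and let $D'$ be its Pinkham--Demazure divisor. Then $\deg D'_n=\deg D_n$. On a curve of genus $g\le1$, the degree of a divisor determines $h^1$, except when $g=1$ and the degree is zero. In that case $h^1(D'_n)\le1=h^1(D_n)$ by Proposition~\ref{p:key}. Theorems~\ref{t:TW} and \ref{t:WH}~(3) now give
\[
p_g(W,o)\le\sum_{n\ge0}h^1(D'_n)\le\sum_{n\ge0}h^1(D_n)=p_g\V.
\]
Hence $p_g\V=p_g(\Gamma)$.

By Lemma~\ref{l:Z}~(1) and Proposition~\ref{p:key}, the divisor $D_z$ is principal or has positive degree. Since $g\le1$, it follows that $R_z\ne0$. The coordinates generate $R$, so $e_i\le z$ for some $i$. Lemma~\ref{l:Z}~(2) with $h=x_i$ gives $M_X=Z_X$.
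\end{proof}

\subsection{Other singularities with the same graph}

\begin{proof}[Proof of Theorem~\ref{t:B}]
If $e_i\le z$ for some $i$, then $V$ itself satisfies $M_X=Z_X$, by Lemma~\ref{l:Z}~(2) with $h=x_i$. So assume that $z<e_i$ for all $i$, and write $z=s+\sum k_ie_i$ as in Proposition~\ref{p:key}. Lemma~\ref{l:Z}~(1) gives $s\ge0$. Hence every $k_i$ is zero, and $zD$ is integral.

Let $F$ be a sum of $\deg(zD)$ distinct points of $E_0$, none of which carries a branch. The Jacobian of $E_0$ is a divisible group, so there is an integral divisor $N$ of degree zero with $z(D+N)\sim F$. Let $V'$ be the weighted homogeneous surface with Pinkham--Demazure divisor $D+N$. It has the same graph as $V$, because $g$, $\deg Q$ and the pairs $(\alpha_P,\beta_P)$ are unchanged. In particular it has the same $z$. Choose $f$ with $\di_{E_0}(f)+z(D+N)=F$. By \eqref{eq:div}, the function $fT^z$ has a reduced divisor on $V'$, and Lemma~\ref{l:Z}~(2) applies.
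\end{proof}

\begin{rem}
The equations entered only through Lemma~\ref{l:red}. Both theorems therefore hold, with the same proofs, for every normal weighted homogeneous surface singularity $V\subset\C^m$ on which $x_1\cdots x_m$ has a reduced divisor, and for its graph.
\end{rem}

\begin{rem}\label{r:MO}
Let $e=\min_i e_i$ and $\alpha=\alpha_1\cdots\alpha_m$. The $\alpha_i$ are pairwise coprime, so $\alpha$ divides the integer $s$ constructed in Proposition~\ref{p:key}. For $n=z$ we have $s\ge0$, whence $z\ge\min\{e,\alpha\}$. On the other hand, $z\le e$ by \eqref{eq:ZM}. Also $z\le\alpha$, since the construction of $V'$ with $\alpha$ in place of $z$ yields a function of degree $\alpha$ on a singularity with graph $\Gamma$. Thus $z=\min\{e,\alpha\}$. The coefficient of $E_0$ in $M_X$ is $e$, so Lemma~\ref{l:Z}~(2) shows that $M_X=Z_X$ if and only if $e\le\alpha$. This is the criterion of \cite{KN,MO}.
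\end{rem}

\section{Examples}\label{s:Ex}

\begin{ex}
For $x_1^2+x_2^3+x_3^{6k}=0$, the weights are $(3k,2k,1)$ and $(\alpha_1,\alpha_2,\alpha_3)=(1,1,k)$. The central curve is the elliptic curve with affine equation $x_1^2+x_2^3+1=0$. In Proposition~\ref{p:key} we get $s=k\Fl{n/k}$. So $D_n\sim0$ for $0\le n<k$, and $\deg D_n>0$ for $n\ge k$. Hence $p_g(\Gamma(2,3,6k))=k$.
\end{ex}

\begin{ex}
For the exponents $(2,3,3,4)$, the weights are $(6,4,4,3)$ and $(\alpha_1,\dots,\alpha_4)=(1,1,1,2)$. Thus $D_n\sim nD$ for even $n$, and $D_n\sim(n-3)D$ for odd $n$. Here $z=2<3=e$. So $M_X\ne Z_X$ for the Brieskorn complete intersection, and the change of $D$ in the proof of Theorem~\ref{t:B} is needed. This graph has $g=2$ and is studied in detail in \cite[\S4]{Ok}.
\end{ex}

\end{document}
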